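\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{Burkholder-Davis-Gundy inequalities up to a random time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, in an arbitrary filtration, the random times up to which the Burkholder-Davis-Gundy inequalities remain valid. For continuous martingales either of the two inequalities, for a single exponent, is equivalent to a BMO condition on the Az\'ema supermartingale. If all martingales are continuous, this condition says that Doob's maximal inequality for the Az\'ema supermartingale is uniformly strict. As an application we answer a question of Nikeghbali (2008) by exhibiting Brownian random times which satisfy the inequalities without being pseudo-stopping times. Furthermore, for martingales with jumps we give a necessary and sufficient condition for each exponent $p\geq1$, and we show that the set of admissible exponents can be any half-line.
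\end{abstract}

\maketitle

\section{Introduction}

Nikeghbali (2008) asks what remains of the Burkholder-Davis-Gundy (BDG) inequalities
\[c\,\E\,[M]_\sigma^{p/2}\ \leq\ \E\sup_{t\leq\sigma}|M_t|^p\ \leq\ C\,\E\,[M]_\sigma^{p/2}\]
if $\sigma$ is a random time instead of a stopping time, the constants being independent of the local martingale $M$. He settles two cases. The inequalities hold for the pseudo-stopping times of Williams (2002) and Nikeghbali and Yor (2005). They fail for ends of predictable sets, provided that these avoid stopping times and that all martingales are continuous. His note leaves open whether there is any further random time for which they hold.

The subject is older. Yor (1985) and Barlow, Jacka, and Yor (1986) prove substitutes which are valid for every random time, at the price of a stronger norm or of an additional random factor. Siorpaes (2018) recovers the result for pseudo-stopping times from pathwise inequalities and, for a general random time, treats martingales for which certain stochastic integrals have mean zero at that time. The recent account in Balsubramani (2026, Appendix E) records the same two cases as Nikeghbali. A related line of work keeps the stopping time and changes the measure. If all martingales are continuous, the weighted BDG inequalities hold exactly when the stochastic logarithm of the density is in BMO, cf.~Sekiguchi (1979) and Kazamaki (1994). Bonami and L\'epingle (1979) give sufficient conditions for discontinuous martingales under restrictions on the jumps of the density.

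In this paper we characterize the random times for which the BDG inequalities hold. We need no assumption on the random time, and none on the filtration beyond the usual conditions.

First, we consider continuous martingales. Let $Z$ be the Az\'ema supermartingale of $\sigma$ and $m^c$ its continuous martingale part. We show that each of the two inequalities, for any one $p>0$, is equivalent to the existence of a constant $K$ such that
\begin{equation}\label{bmo}
\E\left(\left.\int_S^\infty\1_{\{Z_{t-}>0\}}\frac{d\br{m^c}_t}{Z_{t-}}\,\right|\F_S\right)\leq KZ_S\quad\text{on }\{S<\infty\}
\end{equation}
for all stopping times $S$. Second, if all martingales are continuous, we translate (\ref{bmo}) into a condition on the supremum of $Z$ which is easy to check. This leads to a family of Brownian times which answers Nikeghbali's question. Third, we treat all c\`adl\`ag local martingales. Here the criterion depends on $p$, and predictable jumps enter it differently from totally inaccessible ones.

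Our approach rests on the fact that up to time $\sigma$ the progressive enlargement of the filtration acts like a change of measure, cf.~Jeulin and Yor (1978) and Yoeurp (1985). The use of Fefferman's inequality to bound the resulting drift is due to Yor (1985). For ends of predictable sets and $p=1$, the necessity of a BMO bound is the main step in Nikeghbali's proof, which relies on a martingale representation theorem in the enlarged filtration. We construct test martingales in the original filtration instead. This works for every random time, every exponent and in the presence of jumps.

Section \ref{general} fixes the notation and collects some general estimates. Continuous martingales are the subject of Section \ref{cont}, which also contains the applications to honest times and pseudo-stopping times. In Section \ref{jumps} we turn to martingales with jumps. The known results which we use are stated in the appendix.

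\section{General theory}\label{general}

\subsection{Setup and notation}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ satisfy the usual conditions and let $\sigma:\Omega\to[0,\infty]$ be $\F$-measurable. We write $(\G_t)$ for the smallest right-continuous filtration which contains $(\F_t)$ and makes $\sigma$ a stopping time. Stopping times, martingales and projections refer to $(\F_t)$ unless $(\G_t)$ is mentioned. We set $X^*_t:=\sup_{s\leq t}|X_s|$ and $X^T:=X_{\cdot\wedge T}$. The integral $\int_S^T$ extends over $(S,T]\cap(0,\infty)$ and is zero if $T\leq S$. The exponent conjugate to $p\geq1$ is called $q$, and $c_p$ is a constant which depends only on $p$ and may change from line to line. For a stopping time $S$ we abbreviate
\[\pi_S:=\p(S<\sigma).\]

\begin{df}
Let $p\in(0,\infty)$. The upper inequality $(U_p)$, respectively the lower inequality $(L_p)$, holds for a class of local martingales if there is a constant $C$ such that every $M$ in the class with $M_0=0$ satisfies
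\[(U_p)\quad\|M^*_\sigma\|_p\leq C\big\|[M]_\sigma^{1/2}\big\|_p,\qquad\text{respectively}\qquad(L_p)\quad\big\|[M]_\sigma^{1/2}\big\|_p\leq C\|M^*_\sigma\|_p.\]
\end{df}

Let $Z$ and $\tilde Z$ be the optional projections of $\1_{[0,\sigma)}$ and $\1_{[0,\sigma]}$. Thus $Z_t=\p(\sigma>t|\F_t)$ is the Az\'ema supermartingale and $\pi_S=\E(Z_S\1_{\{S<\infty\}})$. If $A$ is the dual optional projection of $\1_{[\sigma,\infty)}$, then $m:=Z+A$ is a martingale, whose continuous martingale part we denote by $m^c$. By Lemma \ref{known}, a local martingale $M$ decomposes as
\begin{equation}\label{JY}
M^\sigma=\tilde M+B,\qquad B_t=\int_0^{t\wedge\sigma}\frac{d\br{M,m}_s}{Z_{s-}},
\end{equation}
where $\tilde M$ is a local $(\G_t)$-martingale. We call $B$ the drift of $M$. Formula (\ref{JY}) has the form of Girsanov's theorem for a density with stochastic logarithm $\int dm/Z_-$. The continuous part and the jumps of this density are described by
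\[Q_t:=\int_0^{t\wedge\sigma}\frac{d\br{m^c}_s}{Z_{s-}^2}\qquad\text{and}\qquad y_t:=\frac{\tilde Z_t}{Z_{t-}}=1+\frac{\Delta m_t}{Z_{t-}},\]
where $y_t:=1$ if $t=0$ or $Z_{t-}=0$. Finally, $D_n$ denotes the predictable set $\{Z_-\geq1/n\}$.

\subsection{Increasing processes with bounded potential}

\begin{df}
For an increasing process $V$, which need only be defined up to time $\sigma$, let $\K(V)$ be the least $K\in[0,\infty]$ such that
\[\E\int_S^\sigma dV\leq K\pi_S\qquad\text{for all stopping times }S.\]
\end{df}

We may replace $S$ by $\infty$ outside a set in $\F_S$. Hence, by Lemma \ref{known}(2), a predictable $V$ satisfies $\K(V)\leq K$ if and only if $\E(\int_S^\infty Z_-dV|\F_S)\leq KZ_S$ on $\{S<\infty\}$ for all $S$. In the same way, (\ref{bmo}) means that $\K(Q)\leq K$.

The first lemma is the usual John-Nirenberg iteration. It will give all our necessary conditions.

\begin{lem}\label{iterate}
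Let $\theta<1$ and $a<\infty$. Suppose that for every stopping time $S$ there is a stopping time $T\geq S$ with $\pi_T\leq\theta\pi_S$ and $\E\int_S^{T\wedge\sigma}dV\leq a\pi_S$. Then $\K(V)\leq a/(1-\theta)$.
\end{lem}

\begin{proof}
Repeated use of the hypothesis gives $S=S_0\leq S_1\leq\dots$ with $\pi_{S_j}\leq\theta^j\pi_S$. Almost surely $S_j\geq\sigma$ for large $j$, and so $\E\int_S^\sigma dV=\sum_j\E\int_{S_j}^{S_{j+1}\wedge\sigma}dV\leq a\sum_j\theta^j\pi_S$.
\end{proof}

The sufficient conditions rely on the following versions of the Carleson embedding and of Fefferman's inequality.

\begin{lem}\label{embed}
Let $\K(V)\leq K$ and let $X\geq0$ be increasing, c\`adl\`ag and $(\G_t)$-adapted.
\begin{enumerate}
\item We have $\E\int_0^\sigma X_-dV\leq K\,\E X_\infty$.
\item If $\Delta V\leq a$, then $\E\int_0^\sigma X\,dV\leq(K+a)\,\E X_\infty$.
\item Let $\Delta V\leq a$, let $M$ be a local martingale with $M_0=0$, and let $F$ be an increasing process with $dF\leq(d[M]\,dV)^{1/2}$ on $(0,\sigma]$, in the sense of densities with respect to a dominating measure. Then
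\[\E\int_0^\sigma X_-dF\leq\sqrt{2(K+a)}\ \E\big(X_\infty[M]_\sigma^{1/2}\big).\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_x:=\inf\{t\geq0:X_t>x\}$. Then $\int_0^\sigma X_-dV\leq\int_0^\infty(\int_{T_x}^\sigma dV)\,dx$. By Lemma \ref{known}(3), $\E\int_{T_x}^\sigma dV\leq K\p(T_x<\sigma)\leq K\p(X_\infty>x)$. This proves (1), and (2) follows because $\sum\Delta X\Delta V\leq aX_\infty$. By the Cauchy-Schwarz inequality the square of the left side in (3) is at most
\[\E\int_0^\sigma X\frac{d[M]}{[M]^{1/2}}\ \cdot\ \E\int_0^\sigma X[M]^{1/2}dV.\]
The first factor is at most $2\E(X_\infty[M]_\sigma^{1/2})$, and (2) applies to the second.
\end{proof}

\begin{lem}\label{drift}
Let $p\geq1$ and let $M$ be a local martingale with $M_0=0$ and drift $B$. Suppose that $\E\int_0^\sigma X_-|dB|\leq b\|X_\infty\|_q$ for all bounded $X$ as in Lemma \ref{embed}. Then
\[\|M^*_\sigma\|_p\leq c_p\big(\|[M]_\sigma^{1/2}\|_p+b\big).\]
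\end{lem}

\begin{proof}
Put $v:=\int_0^\sigma|dB|$. For a bounded random variable $\xi\geq0$ let $X$ be the running supremum of the martingale $\E(\xi|\G_t)$. As $B$ is $(\G_t)$-predictable, Doob's inequality gives $\E(\xi v)\leq\E\int_0^\sigma X_-|dB|\leq pb\|\xi\|_q$. Hence $\|v\|_p\leq pb$. Since $M^*_\sigma\leq\tilde M^*_\infty+v$ and $[\tilde M]_\infty^{1/2}\leq[M]_\sigma^{1/2}+v$, the claim follows from the classical BDG inequality for $\tilde M$.
\end{proof}

\subsection{The upper inequality implies the lower one}

\begin{prop}\label{UL}
Let $p\geq1$. If $(U_p)$ holds for all local martingales, or for all continuous local martingales, then $(L_p)$ holds for the same class.
\end{prop}

\begin{proof}
Let $C\geq1$ be a constant for $(U_p)$ and let $M^*_\sigma\in L^p$. By stopping at the times $j\wedge\inf\{t:[M]_t\geq j\}$ and monotone convergence, we may assume that $M$ is constant after a fixed time and that $[M]_\sigma^{1/2}\in L^p$.

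Let $\Phi$ be the integrand of Lemma \ref{pathwise}. Then $N:=\int\Phi\,dM$ belongs to the class under consideration. Fix $\eta>0$. At times $s\leq\sigma$ with $[M]_{s-}>(M^*_\sigma/\eta)^2$ we have $|\Phi_s|\leq\eta$. The remaining times form an initial interval, whose $d[M]$-measure is at most $(M^*_\sigma/\eta)^2+(2M^*_\sigma)^2$. Since $|\Phi|\leq1$,
\[[N]_\sigma^{1/2}\leq\eta[M]_\sigma^{1/2}+(\eta^{-1}+2)M^*_\sigma.\]
Lemma \ref{pathwise} and $(U_p)$ for $N$ now give
\[\|[M]_\sigma^{1/2}\|_p\leq C\eta\|[M]_\sigma^{1/2}\|_p+(3+C\eta^{-1}+2C)\|M^*_\sigma\|_p,\]
and we take $\eta=1/(2C)$.
\end{proof}

\section{Continuous martingales up to a random time}\label{cont}

\subsection{A necessary and sufficient condition}

For a standard Brownian motion $\beta$ and $a>0$ we put
\[\omega_p(a):=\Big\|\sup_{0\leq r\leq s\leq2}\big(|\beta_s-\beta_r|-a(s-r)\big)\Big\|_p.\]
By uniform continuity and dominated convergence, $\omega_p(a)\to0$ as $a\to\infty$.

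\begin{thm}\label{thmc}
For the class of continuous local martingales the following statements are equivalent.
\begin{enumerate}
\item $\K(Q)<\infty$, that is, (\ref{bmo}) holds for some $K$.
\item $(U_p)$ and $(L_p)$ hold for every $p>0$.
\item $(U_p)$ holds for some $p>0$.
\item $(L_p)$ holds for some $p>0$.
\end{enumerate}
Moreover, if $C$ is the best constant in $(U_p)$, then $1+C$ and $1+\K(Q)^{1/2}$ agree up to a factor $c_p$.
\end{thm}

\begin{proof}
Assume (1). By the Kunita-Watanabe inequality the drift of a continuous $M$ satisfies $|dB|\leq(d\br M\,dQ)^{1/2}$. For $p\geq1$, Lemmas \ref{embed}(3) and \ref{drift} give $(U_p)$ with constant $c_p(1+\K(Q)^{1/2})$, and Proposition \ref{UL} gives $(L_p)$. Apply the case $p=1$ to the martingales $M^S$. By Lemma \ref{known}(3), $\E M^*_{T\wedge\sigma}$ and $\E\br M_{T\wedge\sigma}^{1/2}$ are then comparable for all $(\G_t)$-stopping times $T$. Both processes are continuous and increasing, so Lenglart's domination inequality, Proposition IV.4.7 in \cite{RY}, yields the case $p<1$.

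It remains to derive (1) from (3) and from (4). Fix $n$, a stopping time $S$ and $\Lambda>0$. Put
\[L:=\int\1_{D_n}\frac{dm^c}{Z_-},\qquad R:=\inf\{t\geq S:\br L_t-\br L_S\geq\Lambda\},\qquad X:=L^R-L^S.\]
Then $\br X_\sigma\leq\Lambda\1_{\{S<\sigma\}}$, with equality on $\{R<\sigma\}$. By (\ref{JY}),
\begin{equation}\label{X}
X^\sigma=\tilde X+\br X^\sigma,\qquad\br{\tilde X}=\br X^\sigma.
\end{equation}
We shall find $\Lambda$, independent of $n$ and $S$, such that $\pi_R\leq\pi_S/2$. Then $\K(\br L)\leq2\Lambda$ by Lemma \ref{iterate}, and letting $n\to\infty$ gives $\K(Q)\leq2\Lambda$.

Assume (3) with constant $C$. On $\{R<\sigma\}$ one of $X^*_\sigma$ and $\tilde X^*_\infty$ is at least $\Lambda/2$. By the inequalities of Markov and Doob,
\[\pi_R\leq\big((2C)^p\Lambda^{-p/2}+4\Lambda^{-1}\big)\pi_S.\]
Thus $\Lambda=c_p(1+C^2)$ is large enough. This also proves the last assertion of the theorem.

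Assume (4) with constant $C$. We use the drift to keep a martingale small. Let $M_0=0$ and $dM=dX$ until $M$ hits $1$, then $dM=-dX$ until $M$ hits $-1$, then $dM=dX$ until $M$ hits $1$, and so on. The switching times tend to infinity since $X$ is continuous, and $\br M=\br X$. In each phase $M$ can leave $[-1,1]$ only by as much as $X$ has fallen since the phase began. Hence
\[M^*_\sigma\leq(1+\varrho)\1_{\{S<\sigma\}},\qquad\varrho:=\sup_{r\leq s\leq\sigma}(X_r-X_s).\]
We may assume $\pi_S>0$. The process $\tilde X$ vanishes on $\{S\geq\sigma\}$, so it remains a martingale under $\p(\,\cdot\,|S<\sigma)$. Write it as a time-changed Brownian motion under this measure. By (\ref{X}) and scaling, $\E(\varrho^p|S<\sigma)\leq\Lambda^{p/2}\omega_p(\sqrt\Lambda)^p$. Since $\Lambda^{p/2}\pi_R\leq\E\br M_\sigma^{p/2}$, we obtain
\[\pi_R\leq(2C)^p\big(\Lambda^{-p/2}+\omega_p(\sqrt\Lambda)^p\big)\pi_S,\]
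which is at most $\pi_S/2$ for large $\Lambda$.
\end{proof}

\subsection{A criterion in terms of Doob's maximal inequality}

\textbf{In the remainder of this section all $(\F_t)$-martingales are assumed to be continuous.} Then $\tilde Z=Z_-$ on $(0,\infty)$, and $Z=m-A$ has no upward jumps.

By Doob's inequality, a non-negative supermartingale grows by a factor $\lambda$ with probability at most $1/\lambda$. The BDG inequalities hold precisely if $Z$ stays away from this bound.

\begin{thm}\label{doob}
The statements of Theorem \ref{thmc} hold if and only if there are $\lambda>1$ and $\theta\in[0,1)$ such that for all stopping times $S$,
\begin{equation}\label{strict}
\p\Big(\sup_{t\geq S}Z_t>\lambda Z_S\,\Big|\,\F_S\Big)\leq\frac\theta\lambda\qquad\text{on }\{S<\infty\}.
\end{equation}
\end{thm}

\begin{proof}
Let $R:=\inf\{t\geq S:Z_t>\lambda Z_S\}$. We have $R=\infty$ on $\{Z_S=0\}$ and $Z_R=\lambda Z_S$ on $\{R<\infty\}$, so $\pi_R=\lambda\E(Z_S\1_{\{R<\infty\}})$. Therefore (\ref{strict}) holds for all $S$ if and only if
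\begin{equation}\label{strict2}
\pi_R\leq\theta\pi_S\qquad\text{for all }S.
\end{equation}

Suppose that $K:=\K(Q)<\infty$ and put $L_t:=\int_S^{t\wedge\sigma}dm/Z_-$. By (\ref{JY}), $L=\tilde L+\br{\tilde L}$ for a continuous local $(\G_t)$-martingale $\tilde L$ with $\br{\tilde L}=Q-Q^S$. It vanishes on $\{S\geq\sigma\}$, and hence $\E L^*_\infty\leq(2\sqrt K+K)\pi_S$. By It\^o's formula and concavity, $\log(Z_t/Z_S)\leq L_t$ for $S\leq t<\sigma$. Thus $\pi_R\log\lambda\leq(2\sqrt K+K)\pi_S$, which gives (\ref{strict2}) for large $\lambda$.

Conversely, assume (\ref{strict2}). Let $\delta:=(1-\theta)/2$, $R':=\inf\{t\geq S:Z_t<\delta Z_S\}$ and $T:=R\wedge R'$. Then $\pi_{R'}\leq\delta\pi_S$, so that $\pi_T\leq(1-\delta)\pi_S$. On $(S,T]$ we have $\delta Z_S\leq Z_-\leq\lambda Z_S$. It\^o's formula for $Z^2$ shows that on $\{S<\infty\}$,
\[\E(\br m_T-\br m_S|\F_S)\leq\E\Big(Z_T^2+2\int_S^TZ_-dA\,\Big|\,\F_S\Big)\leq3\lambda Z_S^2.\]
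Consequently
\[\E\int_S^{T\wedge\sigma}dQ=\E\int_S^T\1_{\{Z_->0\}}\frac{d\br m}{Z_-}\leq\frac{3\lambda}{\delta}\,\pi_S,\]
and Lemma \ref{iterate} gives $\K(Q)\leq3\lambda/\delta^2$.
\end{proof}

\subsection{Honest times and pseudo-stopping times}

A finite random time is honest if it is the end of an optional set. It is a pseudo-stopping time if $\E M_\sigma=\E M_0$ for all bounded martingales $M$. In the present setting the latter holds if and only if $Z$ is decreasing, cf.~Theorem 1 in \cite{NY}, and then (\ref{strict}) is true with $\theta=0$. For honest times we get the following.

\begin{cor}\label{honest}
Let $\sigma$ be a finite honest time. The statements of Theorem \ref{thmc} hold if and only if there is a constant $c>0$ such that $Z\geq c$ on $[0,\sigma)$ almost surely.
\end{cor}

\begin{proof}
If $Z\geq c$ on $[0,\sigma)$, then $Z_S\in\{0\}\cup[c,1]$ on $\{S<\infty\}$ for every stopping time $S$. So (\ref{strict}) holds with $\lambda=2/c$ and $\theta=0$. Conversely, apply (\ref{strict2}) to $S:=\inf\{t:Z_t<1/(2\lambda)\}$. By Lemma \ref{known}(5), $Z_{\sigma-}=1$ on $\{\sigma>0\}$. Hence $R<\sigma$ on $\{S<\sigma\}$, which forces $\pi_S=0$.
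\end{proof}

If $\sigma$ also avoids stopping times, then $Z$ runs continuously from $1$ to $0$, and its hitting time $S$ of any level $c\in(0,1)$ has $\pi_S=c>0$. We recover the negative result of \cite{Nik}, and we see that each of the two inequalities fails for each $p>0$.

The next example answers the question at the end of \cite{Nik}.

\begin{ex}\label{williams}
Let $W$ be a Brownian motion in its own filtration, started at $1$ and stopped on hitting $0$. Put $I_t:=\inf_{s\leq t}W_s$ and
\[\ell:=\sup\{t:W_t=1\},\qquad\sigma_a:=\sup\{t\leq\ell:W_t\leq aI_t\},\quad a\geq1.\]
Then $\sigma_1$ is the pseudo-stopping time of \cite{Williams}, and $\sigma_a$ increases to the honest time $\ell$ as $a\to\infty$.

With $\tau_t:=\inf\{s\geq t:W_s\leq aI_s\}$ we have $\{\sigma_a\geq t\}=\{\ell\geq\tau_t\}$ and $W_{\tau_t}=W_t\wedge aI_t$. The strong Markov property gives $\p(\sigma_a\geq t|\F_t)=1\wedge W_{\tau_t}$. This is continuous in $t$, so the Az\'ema supermartingale of $\sigma_a$ is
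\[Z_t=1\wedge W_t\wedge aI_t.\]
Let $a>1$. As $I\leq Z\leq aI$ and $I$ decreases, (\ref{strict}) holds with $\lambda=a$ and $\theta=0$. Hence both BDG inequalities hold up to $\sigma_a$ for all $p>0$. The time $\sigma_a$ is $\F_\infty$-measurable, and it avoids stopping times because $Z$ is continuous with $Z_0=1$. It is not a pseudo-stopping time, since $Z$ is not decreasing. By the preceding paragraph it is not honest either.
\end{ex}

\section{Martingales with jumps up to a random time}\label{jumps}

\subsection{A necessary and sufficient condition}

The filtration is now arbitrary again. For $p\geq1$ and $\eps\in(0,1/2]$ define $\varphi:[0,\infty)\to[0,\infty]$ by
\[\varphi(y):=\begin{cases}(y-1)^2\wedge|y-1|,&y\geq\eps,\\ (\eps/y)^{1/(p-1)},&y<\eps,\end{cases}\]
where the second expression is read as $\infty$ if $p=1$ or $y=0$. We want to compensate the sum of the $\varphi(y_s)$. Since this sum may be infinite, we put $\varphi_n:=\varphi\wedge n$ and
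\[J^n_t:=\int_0^t\1_{D_n}\frac{d\br{m^c}}{Z_-^2}+\sum_{s\leq t}\1_{D_n}(s)\,\varphi_n(y_s),\qquad n\geq1.\]
From $\varphi_n(y)\leq4n(y-1)^2$ we get $J^n\leq4n^3[m]$, so $J^n$ is integrable. Let $h^n$ be its dual predictable projection and let
\[H^n_t:=\int_0^t\frac{dh^n_s}{1\vee\Delta h^n_s}.\]
In words, $H^n$ arises from $h^n$ by cutting every jump down to size at most one. The measures $dh^n$ and $dH^n$ increase with $n$.

\begin{thm}\label{thmj}
Let $p\in[1,\infty)$. For the class of all local martingales the following statements are equivalent.
\begin{enumerate}
\item There are $\eps\in(0,1/2]$ and $K<\infty$ such that $\K(H^n)\leq K$ for all $n$, that is,
\[\E\Big(\int_S^\infty Z_{t-}\,dH^n_t\,\Big|\,\F_S\Big)\leq KZ_S\quad\text{on }\{S<\infty\}\]
for all $n$ and all stopping times $S$.
\item $(U_p)$ and $(L_p)$ hold.
\item $(U_p)$ holds.
\end{enumerate}
If there exists an $(\F_t)$-Brownian motion, they are also equivalent to
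\begin{enumerate}
\item[(4)] $(L_p)$ holds.
\end{enumerate}
For $p>1$, statement (1) holds for every $\eps\in(0,1/2]$ as soon as it holds for one.
\end{thm}

\begin{rem}
The process $y$ plays the role of a one-step likelihood ratio, and $h^n$ is modelled on the Hellinger processes in Chapter IV of \cite{JS}. The exponent $1/(p-1)$ is that of Muckenhoupt's condition $A_p$, but here it acts on the jumps only. In discrete time, condition (1) reads
\[\E\Big(\sum_{k>j}Z_{k-1}\big(1\wedge\E(\varphi(y_k)|\F_{k-1})\big)\,\Big|\,\F_j\Big)\leq KZ_j,\qquad j\geq0.\]
The truncation at one is essential: with finitely many time steps the BDG inequalities hold for every random time, even if $y_k$ can vanish.
\end{rem}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thmj}, (1)$\Rightarrow$(2)]
By Proposition \ref{UL} it suffices to prove $(U_p)$. The set $\Gamma:=\bigcup_n\{\Delta h^n>1\}$ is a countable disjoint union of graphs of predictable times. The sets $\{\Delta h^n>1\}$ increase with $n$ and $\Delta H^n=1$ on them, whereas $dH^n=dh^n$ outside $\Gamma$. By Lemma \ref{known}(2) and monotone convergence, every stopping time $S$ satisfies
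\begin{equation}\label{two}
\E\,\#\big(\Gamma\cap(S,\sigma]\big)\leq K\pi_S,\qquad\E\int_S^\sigma dQ+\E\sum_{s>S,\ s\notin\Gamma}Z_{s-}\varphi(y_s)\leq K\pi_S.
\end{equation}
In particular, up to an evanescent set, $y>0$ outside $\Gamma$, and even $y\geq\eps$ outside $\Gamma$ if $p=1$. Define
\[u:=1\ \text{ on }\Gamma,\qquad u:=|1-1/y|\ \text{ outside }\Gamma.\]

Let $M$ be a local martingale with $M_0=0$ and drift $B$. We claim that for every $(\G_t)$-predictable $Y\geq0$,
\begin{equation}\label{var}
\E\int_0^\sigma Y|dB|\leq\E\int_0^\sigma Y\frac{|d\br{M^c,m^c}|}{Z_-}+\E\sum_{s\leq\sigma}Y_s|\Delta M_s|u_s.
\end{equation}
By Lemma \ref{known}(3) we may take $Y$ to be $(\F_t)$-predictable and zero on $\{Z_-=0\}$. The left side is then $\E\int Y|d\br{M,m}|$. Outside $\Gamma$ we bound it by the same expression with $[M,m]$ in place of $\br{M,m}$, and we use $|\Delta m|=\tilde Zu$. At a predictable time $T$ with graph in $\Gamma$ we have $\E(\Delta M_T|\F_{T-})=0$, and hence
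\[|\Delta\br{M,m}_T|=\big|\E(\Delta M_T\tilde Z_T|\F_{T-})\big|\leq\E\big(|\Delta M_T|\tilde Z_Tu_T\big|\F_{T-}\big)\quad\text{on }\{T<\infty\}.\]
Now (\ref{var}) follows from Lemma \ref{known}(2).

We apply (\ref{var}) with $Y=X_-$, where $X$ is as in Lemma \ref{drift}, and we split the sum according to the set $\Gamma':=\Gamma\cup\{y<\eps\}$.

Outside $\Gamma'$ we have $u\leq1/\eps$ and $yu^2\leq\varphi(y)/\eps$. Since $\tilde Z=yZ_-$, it follows from (\ref{two}) that
\[V':=Q+\sum_{s\leq\cdot,\ s\notin\Gamma'}u_s^2\]
satisfies $\K(V')\leq K/\eps$ and $\Delta V'\leq\eps^{-2}$. By the Kunita-Watanabe inequality and Lemma \ref{embed}(3), the integral on the right of (\ref{var}) and the terms with $s\notin\Gamma'$ together contribute at most
\[\sqrt{2(K/\eps+\eps^{-2})}\ \|[M]_\sigma^{1/2}\|_p\,\|X_\infty\|_q.\]

Let $N$ be the counting process of $\Gamma'$. If $p=1$, then $\Gamma'=\Gamma$ and $\K(N)\leq K$. As $|\Delta M|\leq[M]^{1/2}$, Lemma \ref{embed}(2) bounds the remaining terms by $(K+1)\E[M]_\sigma^{1/2}\,\|X_\infty\|_\infty$.

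If $p>1$, then $u\geq1$ on $\Gamma'$, and $yu^q\leq y^{1-q}=\eps^{1-q}\varphi(y)$ on $\Gamma'\setminus\Gamma$. Thus $V'':=\int u^qdN$ satisfies $\K(N)\leq\K(V'')\leq K':=(1+\eps^{1-q})K$. By H\"older's inequality and Lemma \ref{embed},
\begin{align*}
\E\int_0^\sigma X_-|\Delta M|u\,dN&\leq\Big(\E\int_0^\sigma[M]^{p/2}dN\Big)^{1/p}\Big(\E\int_0^\sigma X_-^q\,dV''\Big)^{1/q}\\
&\leq(K'+1)\,\|[M]_\sigma^{1/2}\|_p\,\|X_\infty\|_q.
\end{align*}
In both cases Lemma \ref{drift} yields $(U_p)$.
\end{proof}

\subsection{Necessity}

Fix $p\geq1$, $\eps\in(0,1/2]$, $n\geq1$, $\Lambda\geq1$ and a stopping time $S$. Put
\[R:=\inf\{t\geq S:H^n_t-H^n_S\geq\Lambda\},\qquad\Theta_t:=H^n_{t\wedge R}-H^n_{t\wedge S}.\]
The process $\Theta$ is predictable and increasing with $\Delta\Theta\leq1$ and $\Theta\leq2\Lambda$, and
\begin{equation}\label{theta}
\Lambda\1_{\{R<\sigma\}}\leq\Theta_\sigma\leq2\Lambda\1_{\{S<\sigma\}}.
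\end{equation}
By Lemma \ref{iterate}, statement (1) of Theorem \ref{thmj} follows once we find $\eps$ and $\Lambda$, independent of $n$ and $S$, such that
\begin{equation}\label{goal}
\pi_R\leq\pi_S/2.
\end{equation}
The relevant parameter is
\[\alpha:=\Lambda^{-1/2}+\eps^{1/p}\Lambda^{1/p-1}.\]
For $p>1$ it becomes arbitrarily small as $\Lambda\to\infty$, whatever $\eps$ is. For $p=1$ one has to take $\eps$ small as well. This accounts for the last sentence of the theorem.

The following lemma is the core of the proof. It provides a martingale whose drift is much larger than its square function.

\begin{lem}\label{test}
There is a square-integrable martingale $M$ which vanishes on $[0,S]$, has drift $\Theta^\sigma$ and satisfies $\|[M]_\sigma^{1/2}\|_p\leq c_p\,\alpha\Lambda\,\pi_S^{1/p}$.
\end{lem}

\begin{proof}
Let $g(y):=\varphi_n(y)/(y-1)$ and $g(1):=0$. For $y\geq\eps$ we have $|g(y)|\leq1\wedge|y-1|$, and therefore
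\begin{equation}\label{g1}
g(y)^2\leq\varphi_n(y),\qquad y\,g(y)^2\leq2\varphi_n(y)\qquad(y\geq\eps).
\end{equation}
For $y<\eps$ we have $\varphi_n(y)\geq1$ and $y\varphi_n(y)^{p-1}\leq\eps$, also when $p=1$ or $y=0$. Therefore
\begin{equation}\label{g2}
|g(y)|\leq2\varphi_n(y),\qquad y\,|g(y)|^r\leq2^r\eps\,\varphi_n(y)\qquad(y<\eps,\ 1\leq r\leq p).
\end{equation}

The thin optional process $\zeta:=\1_{D_n}g(y)$ satisfies $|\zeta|\leq4n^2|\Delta m|$. Its predictable projection $\hat\zeta$ is thin as well, and $\E\sum\hat\zeta^2\leq\E\sum\zeta^2<\infty$. By Theorem I.4.56 in \cite{JS} there is a purely discontinuous square-integrable martingale $M^d$ with jumps $\zeta-\hat\zeta$. We set
\[\kappa:=\frac{\1_{(S,R]}}{1\vee\Delta h^n},\qquad M:=\int\kappa\1_{D_n}\frac{dm^c}{Z_-}+\int\kappa\,dM^d.\]
Note that $0\leq\kappa\leq1$ and $\Theta=\int\kappa\,dh^n$. Since $\Delta m=Z_-(y-1)$,
\[[M,m]=\int\kappa Z_-\,dJ^n-\sum\kappa\hat\zeta\Delta m.\]
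The last sum has integrable variation and runs over countably many predictable times, at each of which $\Delta m$ has conditional mean zero. Its compensator therefore vanishes. Hence $\br{M,m}=\int Z_-d\Theta$, and the drift of $M$ is $\Theta^\sigma$.

We turn to the quadratic variation. By (\ref{g1}), (\ref{g2}) and Jensen's inequality, $|\hat\zeta|\leq(\Delta h^n)^{1/2}+2\Delta h^n$. It follows that $\kappa^2\hat\zeta^2\leq9\Delta\Theta$, and so
\[[M]\leq2V+18\Theta,\qquad\text{where}\quad V:=\br{M^c}+\sum\kappa^2\zeta^2.\]
In view of (\ref{theta}) it is enough to show that
\begin{equation}\label{V}
\E V_\sigma^{p/2}\leq c_p(\Lambda^{p/2}+\eps\Lambda)\pi_S.
\end{equation}
By Lemma \ref{known}(2), the expectation of an optional sum over $s\leq\sigma$ is computed by summing over all $s$ with the weights $Z_{s-}y_s$. This supplies the factor $y$ in (\ref{g1}) and (\ref{g2}). We combine it with the identity
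\[\E\int_0^\infty Y\kappa Z_-\,dJ^n=\E\int_0^\sigma Y\,d\Theta\qquad\text{for predictable }Y\geq0.\]

Let first $p\leq2$. Write $V=V'+V''$, where $V''$ collects the jumps with $y<\eps$. By (\ref{g1}), $\E V'_\sigma\leq2\E\Theta_\sigma\leq4\Lambda\pi_S$. As $V_\sigma=0$ on $\{S\geq\sigma\}$, Jensen's inequality gives $\E(V'_\sigma)^{p/2}\leq(4\Lambda)^{p/2}\pi_S$. By (\ref{g2}),
\[\E(V''_\sigma)^{p/2}\leq\E\sum_{s\leq\sigma}\kappa_s|\zeta_s|^p\1_{\{y_s<\eps\}}\leq2^p\eps\,\E\Theta_\sigma\leq2^{p+1}\eps\Lambda\pi_S.\]
This proves (\ref{V}) for $p\leq2$.

Let now $p>2$ and $r:=p/2$. Then $yg(y)^2\leq2\varphi_n(y)$ and $y|g(y)|^p\leq2^p\varphi_n(y)$ for all $y\geq0$. From $(x+\delta)^r-x^r\leq c_p(x^{r-1}\delta+\delta^r)$ we get
\begin{align*}
\E V_\sigma^r&\leq c_p\,\E\int_0^\sigma V_-^{r-1}dV+c_p\,\E\sum_{s\leq\sigma}(\Delta V_s)^r\\
&\leq c_p\,\E\int_0^\sigma(V_-^{r-1}+1)\,d\Theta\ \leq\ c_p\Lambda\,\E\big((V_\sigma^{r-1}+1)\1_{\{S<\sigma\}}\big).
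\end{align*}
The left side is finite, because $V\leq16n^4[m]$ and $m$ is in BMO. By Young's inequality the right side is at most $\frac12\E V_\sigma^r+c_p\Lambda^r\pi_S$, and (\ref{V}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmj}, (3)$\Rightarrow$(1)]
Take $M$ from Lemma \ref{test}. The local $(\G_t)$-martingale $M^\sigma-\Theta^\sigma$ has an integrable supremum, so $\E\Theta_\sigma=\E M_\sigma$. Moreover, $M_\sigma=0$ on $\{S\geq\sigma\}$. If $C$ is a constant for $(U_p)$, then
\[\Lambda\pi_R\leq\E M_\sigma\leq\pi_S^{1-1/p}\|M^*_\sigma\|_p\leq Cc_p\,\alpha\Lambda\,\pi_S.\]
This is (\ref{goal}) if $\alpha$ is small enough.
\end{proof}

Since (2) trivially implies (3), the first three statements of Theorem \ref{thmj} are equivalent.

\subsection{The lower inequality alone}

A large drift does not by itself contradict $(L_p)$. It does so if it can be used to cancel the fluctuations of another martingale, and a Brownian motion provides such a martingale.

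\begin{proof}[Proof of Theorem \ref{thmj}, (4)$\Rightarrow$(1)]
Let $W$ be an $(\F_t)$-Brownian motion and let $C$ be a constant for $(L_p)$. Theorem \ref{thmc} shows that $\K(Q)<\infty$. Below, $c$ depends only on $p$ and $\K(Q)$. We may assume $\pi_S>0$, and we write $\|\cdot\|$ for the $L^p$-norm under $\p(\,\cdot\,|S<\sigma)$. Lemma \ref{embed}(1), applied to the powers of $Q-Q^S$, gives $\E(Q_\infty-Q_S)^j\leq j!\,\K(Q)^j\pi_S$ by induction on $j$. Hence $\|Q_\infty-Q_S\|\leq c$.

Take $M$ from Lemma \ref{test} and put $N:=M/\Lambda$ and $\vartheta:=\Theta/\Lambda$. Then $\vartheta\leq2$, $\Delta\vartheta\leq1/\Lambda\leq\alpha$ and $[\vartheta]\leq2/\Lambda$. The process $\tilde N=N^\sigma-\vartheta^\sigma$ is a $(\G_t)$-martingale, and
\begin{equation}\label{N}
\|[N]_\sigma^{1/2}\|+\|[\tilde N]_\infty^{1/2}\|\leq c\alpha.
\end{equation}
Let $\bar\vartheta_t:=\delta^{-1}\int_{t-\delta}^t\vartheta_s\,ds$, where $\vartheta_s:=0$ for $s<0$, and let $\eta:=\sup_t(\vartheta_t-\bar\vartheta_t)$. We have $\bar\vartheta\leq\vartheta$ and $\eta\leq\sup_t(\vartheta_t-\vartheta_{t-\delta})$. As $\delta\downarrow0$, the last expression decreases to the largest jump of $\vartheta$. We can thus fix $\delta>0$ with $\|\eta\|\leq2\alpha$.

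For $\gamma\in(0,1]$ put
\[X:=\gamma\int\Big(\frac{\vartheta_t-\vartheta_{t-\delta}}{\delta}\Big)^{1/2}dW_t,\qquad f(x):=(-1)\vee\frac{x}{\gamma^2}\wedge1,\]
so that $\br X=\gamma^2\bar\vartheta$. As $f$ is Lipschitz, the equation $Y=X-\int f(Y_-)\,d\vartheta$ has a unique c\`adl\`ag adapted solution. We test $(L_p)$ on the martingale
\[M':=X-\int f(Y_-)\,dN,\qquad\text{which satisfies}\qquad(M')^\sigma=Y^\sigma-\int f(Y_-)\,d\tilde N.\]

Suppose that $Y_s>\gamma^2$ and let $r:=\sup\{t\leq s:Y_{t-}\leq\gamma^2\}$, where $Y_{0-}:=0$. Then $Y_r\leq\gamma^2+\alpha$, and $f(Y_-)=1$ on $(r,s]$. Together with the same argument for $-Y$ this gives
\[Y^*_\sigma\leq\gamma^2+\alpha+\eta+\sup_{r\leq s\leq\sigma}\big(|X_s-X_r|-(\bar\vartheta_s-\bar\vartheta_r)\big).\]
By the Kunita-Watanabe inequality the drift of $X$ changes over $(r,s]$ by at most
\[\gamma(\bar\vartheta_s-\bar\vartheta_r)^{1/2}(Q_\infty-Q_S)^{1/2}\leq\tfrac12(\bar\vartheta_s-\bar\vartheta_r)+\tfrac12\gamma^2(Q_\infty-Q_S).\]
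Under $\p(\,\cdot\,|S<\sigma)$ the process $\tilde X/\gamma$ is a Brownian motion run with the clock $\bar\vartheta^\sigma\leq2$. Using also (\ref{N}) and the BDG inequality in $(\G_t)$, we conclude that
\[\|(M')^*_\sigma\|\leq\gamma\,\omega_p\big(1/(2\gamma)\big)+c\gamma^2+c\alpha.\]
On the other hand, $[M']_\sigma^{1/2}\geq\gamma\bar\vartheta_\sigma^{1/2}-[N]_\sigma^{1/2}$, and $\bar\vartheta_\sigma^{1/2}\geq1\wedge\bar\vartheta_\sigma\geq\1_{\{R<\sigma\}}-\eta$ by (\ref{theta}). Hence
\[\|[M']_\sigma^{1/2}\|\geq\gamma(\pi_R/\pi_S)^{1/p}-c\alpha.\]
Since $M'$ vanishes on $[0,S]$, the inequality $(L_p)$ for $M'$ also holds in the norm $\|\cdot\|$. Therefore
\[(\pi_R/\pi_S)^{1/p}\leq C\omega_p\big(1/(2\gamma)\big)+cC\gamma+c(C+1)\alpha/\gamma.\]
Choosing first $\gamma$ and then $\alpha$ small gives (\ref{goal}). The proof of Theorem \ref{thmj} is complete.
\end{proof}

In a general filtration $(L_p)$ is strictly weaker than $(U_p)$, as the next example shows. We do not characterize $(L_p)$ on its own in that generality.

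\begin{ex}
Let $(\F_t)$ be generated by $\1_{\{\tau\leq t\}}$, where $\tau$ is standard exponential, and let $\sigma:=\1_{\{\tau>1\}}$. Every local martingale is continuous and of finite variation before $\tau$. Thus $[M]_\sigma=0$, and $(L_p)$ holds trivially. But $M_t=\1_{\{\tau\leq t\}}-t\wedge\tau$ has $M^*_\sigma=1$ on $\{\tau>1\}$, so $(U_p)$ fails.
\end{ex}

\subsection{Dependence on the exponent}

\begin{cor}
The set of $p\geq1$ for which $(U_p)$ and $(L_p)$ hold for all local martingales is either empty or of the form $(p_0,\infty)$ or $[p_0,\infty)$ with $p_0\geq1$. Each of these sets occurs for a suitable filtration and random time.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thmj}, because $\varphi$ decreases with $p$.

For the second, let $\tau,\xi,\xi'$ be independent, with $\tau$ standard exponential and $\xi,\xi'$ uniform on $(0,1)$. Let $(\F_t)$ be generated by $\xi\1_{\{\tau\leq t\}}$. Given a Borel function $w:(0,1)\to(0,1]$ with integral $\bar w$, put $\sigma:=\tau\1_{\{\xi'\leq w(\xi)\}}$. Then $Z_t=\bar w\1_{\{t<\tau\}}$, $m^c=0$, $y_\tau=w(\xi)/\bar w$, and $y=1$ at all other times. For $n\geq1/\bar w$ we obtain
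\[H^n_t=h^n_t=(t\wedge\tau)\int_0^1\varphi_n\big(w(x)/\bar w\big)\,dx.\]
For every stopping time $S$ we have $\E\int_S^\infty Z_{t-}dt=\bar w\,\E(\tau-S)^+=\bar w\,\p(S<\tau)=\pi_S$. Therefore $\sup_n\K(H^n)=\int_0^1\varphi(w(x)/\bar w)\,dx$.

By Theorem \ref{thmj}, an exponent $p>1$ is admissible if and only if $w^{-1/(p-1)}$ is integrable, and $p=1$ is admissible if and only if $w$ is essentially bounded away from zero. For $p_0>1$ the functions
\[w(x)=x^{p_0-1}\qquad\text{and}\qquad w(x)=\big(\tfrac14x\log^2(e^2/x)\big)^{p_0-1}\]
give $(p_0,\infty)$ and $[p_0,\infty)$. The functions $1$, $1/\log(e/x)$ and $e^{-1/x}$ give $[1,\infty)$, $(1,\infty)$ and the empty set.
\end{proof}

\begin{rem}
A similar dependence on $p$ is known for martingale paraproducts in non-homogeneous filtrations, cf.~\cite{Treil}. By Theorem \ref{thmc} it cannot occur for continuous martingales.
\end{rem}

\appendix

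\section{}

\subsection{Facts about random times}

The following statements are classical, see \cite{JeulinYor} and Chapters IV and V of \cite{Jeulin}.

\begin{lem}\label{known}
\mbox{}
\begin{enumerate}
\item The martingale $m$ is in BMO, and $\Delta m=\tilde Z-Z_-$ on $(0,\infty)$. Moreover, $Z>0$ on $[0,\sigma)$, $Z_->0$ on $(0,\sigma]\cap(0,\infty)$, and $\tilde Z_t=0$ whenever $t>0$ and $Z_{t-}=0$.
\item For an increasing process $V$, the expectation $\E\int_0^\sigma dV$ equals $\E\int_0^\infty\tilde Z\,dV$ if $V$ is optional, and $\E\int_0^\infty Z_-\,dV$ if $V$ is predictable.
\item Every $(\G_t)$-predictable process agrees on $(0,\sigma]$ with an $(\F_t)$-predictable one. For each $(\G_t)$-stopping time $T$ one has $T\wedge\sigma=S\wedge\sigma$ for some $(\F_t)$-stopping time $S$.
\item For every local martingale $M$ the bracket $\br{M,m}$ exists, and the process $\tilde M$ defined by (\ref{JY}) is a local $(\G_t)$-martingale.
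\item If $\sigma$ is finite and honest, then $\tilde Z_\sigma=1$ almost surely.
\end{enumerate}
\end{lem}

\subsection{The pathwise Davis inequality}

The next result is due to \cite{BS} in discrete time. The form below is Theorem 1 of \cite{Siorpaes}, in the numbering of the arXiv version.

\begin{lem}\label{pathwise}
Let $M$ be a c\`adl\`ag semimartingale and set $\Phi:=M_-/([M]_-+(M^*_-)^2)^{1/2}$, where $0/0:=0$. Then $\Phi$ is predictable, $|\Phi|\leq1$, and almost surely
\[[M]_t^{1/2}\leq3M^*_t-\int_0^t\Phi_s\,dM_s\qquad\text{for all }t\geq0.\]
\end{lem}

\begin{thebibliography}{99}

\bibitem{Bal} A.~Balsubramani (2026). Information on trajectories: martingales and random times. arXiv:2608.20337.

\bibitem{BJY} M.~T.~Barlow, S.~D.~Jacka, and M.~Yor (1986). Inequalities for a pair of processes stopped at a random time. \emph{Proc. London Math. Soc.} 52, 142--172.

\bibitem{BS} M.~Beiglb\"ock and P.~Siorpaes (2015). Pathwise versions of the Burkholder-Davis-Gundy inequality. \emph{Bernoulli} 21, 360--373.

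\bibitem{BL} A.~Bonami and D.~L\'epingle (1979). Fonction maximale et variation quadratique des martingales en pr\'esence d'un poids. \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, 294--306.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

\bibitem{Jeulin} T.~Jeulin (1980). \emph{Semi-martingales et grossissement d'une filtration}. Lecture Notes in Math. 833, Springer.

\bibitem{JeulinYor} T.~Jeulin and M.~Yor (1978). Grossissement d'une filtration et semi-martingales: formules explicites. \emph{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649, 78--97.

\bibitem{Kaz} N.~Kazamaki (1994). \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Math. 1579, Springer.

\bibitem{Nik} A.~Nikeghbali (2008). How badly are the Burkholder-Davis-Gundy inequalities affected by arbitrary random times? \emph{Statist. Probab. Lett.} 78, 766--770. Cited from arXiv:math/0505483.

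\bibitem{NY} A.~Nikeghbali and M.~Yor (2005). A definition and some characteristic properties of pseudo-stopping times. \emph{Ann. Probab.} 33, 1804--1824.

\bibitem{RY} D.~Revuz and M.~Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem{Sek} T.~Sekiguchi (1979). BMO-martingales and inequalities. \emph{T\^ohoku Math. J.} 31, 355--358.

\bibitem{Siorpaes} P.~Siorpaes (2018). Applications of pathwise Burkholder-Davis-Gundy inequalities. \emph{Bernoulli} 24, 3222--3245. arXiv:1507.01302.

\bibitem{Treil} S.~Treil (2013). Commutators, paraproducts and BMO in non-homogeneous martingale settings. \emph{Rev. Mat. Iberoam.} 29, 1325--1372.

\bibitem{Williams} D.~Williams (2002). A `non-stopping' time with the optional-stopping property. \emph{Bull. London Math. Soc.} 34, 610--612.

\bibitem{Yoeurp} C.~Yoeurp (1985). Th\'eor\`eme de Girsanov g\'en\'eralis\'e et grossissement d'une filtration. In \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Math. 1118, 172--196.

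\bibitem{Yor} M.~Yor (1985). In\'egalit\'es de martingales continues arr\^et\'ees \`a un temps quelconque, I and II. In \emph{Grossissements de filtrations: exemples et applications}, Lecture Notes in Math. 1118, 110--171.

\end{thebibliography}

\end{document}
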